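# Global Stability of the Vlasov–Maxwell–Landau and Non-cutoff Vlasov–Maxwell–Boltzmann Systems in a Large Non-uniform Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Maxwellian is an equilibrium of a collisional plasma in every static applied magnetic field. We prove its nonlinear asymptotic stability for the two-species Vlasov–Maxwell–Landau system with Coulomb collisions, and for the non-cutoff Vlasov–Maxwell–Boltzmann system with $0<s<1$ and $\max\{-3,-\frac32-2s\}<\gamma\le 1$. Neither the applied field nor its derivatives are assumed small. On $\mathbb R^3$, the field is any smooth finite-energy perturbation of a constant, and solutions decay like $(1+t)^{-3/4}$. On $\mathbb T^3$, it is any smooth divergence-free field, and we determine exactly which small data relax to the Maxwellian. The proof develops the weighted interpolation of Xu, Zhou, Gong and Wu into a bound for the magnetic commutators with an arbitrarily small constant.

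*Mathematics Subject Classification (2020)*: 35Q20; 35Q83; 35B40.

*Keywords*: Vlasov–Maxwell–Landau system; non-cutoff potentials; external magnetic field; global solutions; time decay.

## 1. Introduction

### 1.1. Description of the Problem

Laboratory and space plasmas usually sit in an applied magnetic field that is both strong and non-uniform. We study the corresponding two-species system on $\Omega=\mathbb R^3$ or $\Omega=\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$:
$$
\begin{cases}
\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm\big(E+v\times(H+B)\big)\cdot\nabla_vF_\pm=Q(F_\pm,F_++F_-),\\
\partial_tE-\operatorname{curl}B=-\int v(F_+-F_-)\,dv,\qquad \partial_tB+\operatorname{curl}E=0,\\
\operatorname{div}E=\int (F_+-F_-)\,dv,\qquad \operatorname{div}B=0 .
\end{cases}\tag{1.1}
$$
Here $F_\pm(t,x,v)$ are the distributions of the two species, $v\in\mathbb R^3$, and $(E,B)$ is the self-consistent field. The given divergence-free field $H(x)$ is sustained by the stationary external current $\operatorname{curl}H$. We treat two collision operators.

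- **Landau operator with Coulomb potential.** With $\Phi(z)=|z|^{-1}(I-z\otimes z/|z|^2)$,
$$Q(F,G)=\nabla_v\cdot\int\Phi(v-v_*)\,(G_*\nabla F-F\nabla G_*)\,dv_* .$$
In this case we put $s=1$.

- **Boltzmann operator without cutoff.** With $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$ and $\theta$ the angle between $\sigma$ and $v-v_*$,
$$Q(F,G)=\iint_{\mathbb R^3\times\mathbb S^2}|v-v_*|^\gamma\,\mathsf b(\cos\theta)\,(F'G_*'-FG_*)\,dv_*d\sigma .$$
The function $\mathsf b$ is supported in $\theta\le\pi/2$, where $\sin\theta\,\mathsf b(\cos\theta)\approx\theta^{-1-2s}$. We assume $0<s<1$ and $\max\{-3,-\frac32-2s\}<\gamma\le1$. This range contains all inverse power laws.

For $H=0$ the perturbation theory is well developed. Guo [12] constructed global solutions for hard spheres on the torus. Strain [20] and Duan–Strain [8] treated the whole space, and Duan–Lei–Yang–Zhao [6] treated cutoff soft potentials. The Landau case is due to Duan [5]; see also [16]. Non-cutoff kernels were treated by Duan–Liu–Yang–Zhao [7] and Fan–Lei–Liu–Zhao [10], and Xu–Zhou–Gong–Wu [23] obtained estimates uniform in the Knudsen number. Other recent work covers polynomial tails [3] and the one-species non-cutoff system [18].

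For strong background fields, see Lei–Zhao [17] and the work on the Landau case quoted in [3]. To our knowledge, the global results for (1.1) with a large field all require that field to be constant. Large non-uniform fields have been treated for the linear Fokker–Planck equation [15], and on finite time intervals for the collisionless Vlasov–Maxwell system [4]. The purpose of this paper is to prove global stability for the full system (1.1) in such fields.

### 1.2. Reformulation of the Problem

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F_\pm=\mu+\sqrt\mu f_\pm$ and $f=[f_+,f_-]$. Put $q_0=\operatorname{diag}(1,-1)$, $q_1=[1,-1]$, $q_2=[1,1]$, and
$$\Gamma_0(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g),\qquad \Gamma_\pm(f,g)=\Gamma_0(f_\pm,g_++g_-),$$
$$Lf=-\Gamma(f,\sqrt\mu q_2)-\Gamma(\sqrt\mu q_2,f).$$
The charge and current are $n=\int\sqrt\mu\, q_1\cdot f\,dv$ and $j=\int v\sqrt\mu\, q_1\cdot f\,dv$. Then $U=(f,E,B)$ solves
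$$
\begin{cases}
\partial_tf+\mathcal Tf+Lf=E\cdot v\sqrt\mu\,q_1+\Gamma(f,f),\\
\partial_tE=\operatorname{curl}B-j,\quad \partial_tB=-\operatorname{curl}E,\quad \operatorname{div}E=n,\quad\operatorname{div}B=0,
\end{cases}\tag{1.2}
$$
where
$$\mathcal T=v\cdot\nabla_x+q_0\big(E+v\times(H+B)\big)\cdot\nabla_v-\tfrac12q_0E\cdot v .$$
Separating the linear and quadratic terms gives
$$\partial_tf+v\cdot\nabla_xf+q_0(v\times H)\cdot\nabla_vf-E\cdot v\sqrt\mu\,q_1+Lf=g,\tag{1.3}$$
$$g=-q_0(E+v\times B)\cdot\nabla_vf+\tfrac12q_0E\cdot v f+\Gamma(f,f).$$
The operator $L$ is symmetric. The orthogonal projection onto its kernel is
$$\mathbf Pf=\big(\rho+b\cdot v+c(|v|^2-3)\big)\sqrt\mu\,q_2+\tfrac12n\sqrt\mu\,q_1,$$
and we write $\mathbf P^\perp=\mathbf I-\mathbf P$. Note that $\mathbf P\Gamma(f,f)=0$ and that $j$ depends only on $\mathbf P^\perp f$.

### 1.3. Notations

Constants $C,\lambda>0$, and those implicit in $\lesssim$ and $\approx$, may depend on the kernel, on $H$, and on the parameters $N,\kappa_0$ below. They never depend on time. The letter $\eta$ denotes an arbitrarily small positive number.

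We write $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. The norm and inner product of $L^2_v$ are $|\cdot|_2$ and $\langle\cdot,\cdot\rangle$. Those of $L^2_x$ or $L^2_{x,v}$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Those of $H^k_x$, $k\in\mathbb Z$, are $\|\cdot\|_k$ and $(\cdot,\cdot)_k$. A hat denotes the Fourier transform in $x$; on the torus, integrals in $\xi$ are sums.

In the Landau case, the dissipation norm is
$$|h|_D^2=\int\big(|\nabla h|_v^2+\langle v\rangle^{-1}h^2\big)dv,\qquad |X|_v=\langle v\rangle^{-3/2}(|X|+|v\times X|).$$
It is equivalent to the norm of [11]. In the Boltzmann case we use the norm of [1],
$$|h|_D^2=\iiint|v-v_*|^\gamma\mathsf b\,\Big(\mu_*(h'-h)^2+h_*^2\big(\sqrt{\mu'}-\sqrt\mu\big)^2\Big)d\sigma dv_*dv .$$
The dual norm is $|\cdot|_{D'}$, and $|h|_+=|h|_2+|h|_D$. The $L^2_x$ norms of $|h|_D$ and $|h|_{D'}$ are $\|h\|_D$ and $\|h\|_{D'}$.

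### 1.4. Main Results

Fix an integer $N\ge20$ and a number $\kappa_0>0$, and put $l=20N^2/s$. Let $\mathscr F$ be the family of pairs $(\omega,\partial)$ consisting of
$$(\langle v\rangle^l,\mathrm{id}),\qquad (1,\partial^\alpha)\ \text{ for }|\alpha|\le N,\qquad (1,\partial_\beta)\ \text{ for }|\beta|=N .$$
For $\kappa\ge0$, write $\phi=e^{\kappa\langle v\rangle}$ and $w=\omega\phi$. The high-order functionals are
$$\mathcal X_\kappa(f)=\sum_{\mathscr F}\|w\partial f\|^2,\qquad \mathcal Y_\kappa(f)=\sum_{\mathscr F}\|w\partial f\|_D^2,\qquad \mathcal Z_\kappa(f)=\sum_{\mathscr F}\|\langle v\rangle^{1/2}w\partial f\|^2 .$$
The low-order dissipation rate is
$$\mathcal D=\|\mathbf P^\perp f\|_D^2+\|n\|^2+\int m(\xi)\big(|\mathbf P\hat f|_2^2+|\hat E|^2+|\hat B|^2\big)d\xi ,$$
where $m=|\xi|^2\langle\xi\rangle^{-4}$ on $\mathbb R^3$ and $m=\langle\xi\rangle^{-2}$ on $\mathbb T^3$.

Initial data always satisfy the two divergence constraints in (1.2). Their size is measured by
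$$[U_0]=\|e^{\kappa_0\langle v\rangle}f_0\|_{H^N_{x,v}}+\|(E_0,B_0)\|_N .$$
By a solution we mean one for which, on each bounded time interval, $\|(E,B)\|_N$ and $\|e^{\kappa\langle v\rangle}f\|_{H^N_{x,v}}$ are bounded for some $\kappa>0$. Both theorems hold for either collision operator.

**Theorem 1.1.** *Let $\Omega=\mathbb R^3$. Let $H\in W^{N,\infty}$ be divergence free, with $H-H_\infty\in L^2$ for some $H_\infty\in\mathbb R^3$. There is $\epsilon_0>0$ such that, if*
$$\epsilon:=[U_0]+\|f_0\|_{L^1_xL^2_v}+\|(E_0,B_0)\|_{L^1}\le\epsilon_0,$$
*then (1.2) has a unique global solution. For all $t\ge0$,*
$$\|f(t)\|_{H^N_{x,v}}+\|(E,B)(t)\|_N\le C\epsilon\tag{1.4}$$
*and $\|U(t)\|\le C\epsilon(1+t)^{-3/4}$. If $F_\pm(0)\ge0$, then $F_\pm(t)\ge0$.*

On the torus the translation symmetries of the field matter. Put
$$\mathcal S_H=\{e\in\mathbb R^3:\ (e\cdot\nabla_x)H=0\}$$
and consider the conditions
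$$
\begin{gathered}
\iint\sqrt\mu f_\pm=0,\qquad \int B=0,\qquad \iint|v|^2\sqrt\mu\,(f_++f_-)+\|(E,B)\|^2=0,\\
e\cdot\Big(\iint v\sqrt\mu\,(f_++f_-)+\int E\times(H+B)\Big)=0\quad\text{for all }e\in\mathcal S_H .
\end{gathered}\tag{1.5}
$$

**Theorem 1.2.** *Let $\Omega=\mathbb T^3$ and let $H\in W^{N,\infty}$ be any divergence-free field. There is $\epsilon_0>0$ such that, if $U_0$ satisfies (1.5) and $\epsilon:=[U_0]\le\epsilon_0$, then (1.2) has a unique global solution. It satisfies (1.4) and $\|U(t)\|\le C\epsilon(1+t)^{-N/2}$. If $F_\pm(0)\ge0$, then $F_\pm(t)\ge0$.*

**Remark 1.3.** Theorem 1.1 covers the Biot–Savart field of any smooth, compactly supported stationary current, superposed on any uniform field. The rate $(1+t)^{-3/4}$ is that of the unmagnetized problem [5, 8].

**Remark 1.4.** The quantities in (1.5) are conserved, so (1.5) is necessary for $\|U(t)\|\to0$. Theorem 1.2 shows that it is sufficient for small data. If $\mathcal S_H=\{0\}$, for instance if $H$ is a nonzero multiple of $(\sin x_3,\sin x_1,\sin x_2)$, there is no condition on the momentum: the applied field brings the mean flow to rest. This effect is absent for constant fields.

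**Remark 1.5.** The threshold $\epsilon_0$ depends on $H$, and we have not optimized $N$. The proof uses the velocity regularization of the collisions, so it does not cover cutoff kernels.

### 1.5. Difficulties and Innovations

#### 1.5.1. Control of the large commutators

The equation for $\nabla_x^Nf$ contains $(v\times\nabla H)\cdot\nabla_v\nabla_x^{N-1}f$. The equation for $\nabla_v\nabla_x^{N-1}f$ in turn contains $\nabla_x^Nf$. The usual energy hierarchy closes this loop because the gradient of the magnetic field is small. Here it is large and does not decay.

Our starting point is the key idea of [23]. By means of an inequality of Cao–Deng–Li [2], the velocity derivative in the commutator is interpolated between two dissipation norms with different weights. In [23], the constant in this interpolation is compensated by the smallness of $B$.

We use the gain of $s$ derivatives to make the interpolation strictly subcritical, and move all velocity weights onto the undifferentiated function. Every commutator then contributes at most $\eta\mathcal Y_\kappa+C_\eta\|f\|^2$. No energy estimate for mixed derivatives is needed. Moreover, for $\kappa=0$ the top spatial derivatives carry no weight, so their exact cancellation with the Maxwell energy is preserved.

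#### 1.5.2. Dissipation of the electromagnetic field

The Fourier modes of the linearized system are coupled by $H$, and Ohm's law controls only
$$E'=E+b\times H-\tfrac12\nabla n .$$
We adapt the moment method of Guo [12] and Duan–Strain [8] to this unknown. On the torus, Faraday's law then controls $(\bar b\cdot\nabla)H$, where $\bar b$ is the mean velocity. This explains the role of $\mathcal S_H$.

#### 1.5.3. Treatment of the large linear remainders

The preceding steps leave terms such as $C\int\|U\|^2dt$ with a large constant $C$. The basic $L^2$ estimate has no such remainder. Interpolating between that estimate and the assumed decay makes these terms sublinear in the bootstrap quantity, so their constants are harmless. Decay is obtained by propagating a low-frequency norm, in the spirit of [14], and by splitting in frequency [19] and in velocity [21].

#### 1.5.4. Control of the velocity growth

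For the term $E\cdot vf$ we use a decreasing exponential weight, an idea of Duan–Yang–Zhao [9]. As in [5, 23], the top-order weighted norm is allowed to grow. Our pointwise decay of $\|E\|_{L^\infty}$ is too weak for a prescribed weight, so we let the exponent depend on the solution and use an integrated decay estimate.

Section 2 contains the collision and commutator estimates. Section 3 establishes the a priori estimates. Section 4 proves the decay and the two theorems.

## 2. Nonlinear Estimates

### 2.1. Preliminary Lemmas

**Lemma 2.1.** *There is $\kappa_*\in(0,1]$ such that the following hold uniformly for $0\le\kappa\le\kappa_*$, $w\in\{\phi,\langle v\rangle^l\phi\}$ and $|\beta|\le N$:*
$$|\langle v\rangle^{-3/2}h|_{H^s}\lesssim|h|_D\lesssim|\langle v\rangle^{3/2}h|_{H^1},\tag{2.1}$$
$$\langle Lh,h\rangle\ge\lambda|\mathbf P^\perp h|_D^2,\tag{2.2}$$
$$\langle\partial_\beta Lh,w^2\partial_\beta h\rangle\ge\lambda|w\partial_\beta h|_D^2-C\sum_{|\beta'|<|\beta|}|w\partial_{\beta'}h|_D^2-C|h|_2^2,\tag{2.3}$$
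$$|w\partial_\beta\Gamma(h_1,h_2)|_{D'}\lesssim\sum_{\beta_1+\beta_2\le\beta}|w\partial_{\beta_1}h_1|_+\,|\phi\,\partial_{\beta_2}h_2|_+ .\tag{2.4}$$

*Proof. Boltzmann case.* Estimate (2.1) follows from the bounds
$$|\langle v\rangle^{\gamma/2+s}h|_2+|\langle v\rangle^{\gamma/2}h|_{H^s}\lesssim|h|_D\lesssim|\langle v\rangle^{\gamma/2+s}h|_{H^s}$$
of [1]. Estimates (2.2)–(2.4) follow from Lemmas 2.1 and 2.2(1) of [23], which go back to [1, 7, 10]. Those lemmas are stated for $\kappa=q(1+t)^{-\vartheta}$ with $q$ small, uniformly in $t\ge0$. They therefore cover $0<\kappa\le q$, and $\kappa=0$ by a limit.

The trilinear bound there is dominated by the right side of (2.4), with the last factor replaced by $|\phi\partial_{\beta_2}h_2|_2+|\partial_{\beta_2}h_2|_D$. It remains to apply $|\psi h|_D\lesssim\|\psi\|_{W^{1,\infty}}|h|_D$ with $\psi=\phi^{-1}$. This multiplier bound follows from the definition of the norm, since $\int\mathsf b\,|\psi'-\psi|^2d\sigma\lesssim\|\psi\|_{W^{1,\infty}}^2|v-v_*|^{2s}$.

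*Landau case.* Estimate (2.1) is immediate, and (2.2) is Guo's coercivity estimate [11, 13]. Estimates of the type (2.3)–(2.4) appear in [21]. We include a proof to show the uniformity in $\kappa$.

Since $\Phi(z)z=0$,
$$\langle\Gamma_0(h_1,h_2),h\rangle=-\iint\sqrt{\mu_*}\,\Phi(v-v_*)\big(h_{2*}\nabla h_1-h_1\nabla h_{2*}\big)\cdot\big(\nabla h+\tfrac{v_*}2h\big)\,dv_*dv .\tag{2.5}$$
By translation invariance, $\partial_\beta\Gamma_0$ is a sum of such expressions, with the derivatives distributed over $h_1$, $h_2$ and the Gaussian factors in $v_*$.

We have $\Phi(z)X\cdot Y=|z|^{-3}(z\times X)\cdot(z\times Y)$. Considering $|z|\le1$ and $|z|\ge1$ separately gives
$$|\Phi(v-v_*)X\cdot Y|\lesssim(1+|v-v_*|^{-1})\langle v_*\rangle^5|X|_v|Y|_v .$$
Also $|X|_v\lesssim\langle v\rangle^{-1/2}|X|$, and $|\nabla w|_v\lesssim\langle v\rangle^{-3/2}w$ because $w$ is radial. By Cauchy–Schwarz in $v_*$ and then in $v$, each Leibniz term of $\langle\partial_\beta\Gamma_0(h_1,h_2),w^2h\rangle$ is at most
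$$C|w\partial_{\beta_1}h_1|_D\,|\mu^{1/4}\partial_{\beta_2}h_2|_{H^1}\,|wh|_D .\tag{2.6}$$
This proves (2.4).

Next let $u=wh$ and $z=\nabla w/w$. Formula (2.5) gives
$$-\langle\Gamma_0(h,\sqrt\mu),w^2h\rangle=-\langle\Gamma_0(u,\sqrt\mu),u\rangle-\int(\Phi*\mu)z\cdot z\,u^2dv,$$
and the last integral is at most $C|\langle v\rangle^{-3/2}u|_2^2$. Integration by parts in $v$ and Schur's test, using $\nabla\Phi\in L^1_{\rm loc}$, give
$$|\langle\Gamma_0(\sqrt\mu,h_2),h\rangle|\lesssim|\mu^{1/4}h_2|_{H^1}|\mu^{1/4}h|_2 .$$
Hence, by (2.2),
$$\langle Lh,w^2h\rangle\ge\langle Lu,u\rangle-C|u|_D|\langle v\rangle^{-3/2}u|_2\ge\lambda|u|_D^2-C|\langle v\rangle^{-3/2}u|_2^2 .$$
Since $|\langle v\rangle^{-3/2}u|_2^2\le\eta|u|_D^2+C_\eta|h|_2^2$, we obtain (2.3) for $\beta=0$. For $\beta\ne0$, apply this case to $\partial_\beta h$, keeping the error in the form $|\langle v\rangle^{-3/2}w\partial_\beta h|_2^2\lesssim\sum_{|\beta'|<|\beta|}|w\partial_{\beta'}h|_D^2$. The terms of $[\partial_\beta,L]h$ have fewer than $|\beta|$ derivatives on $h$ and are bounded by (2.6). ∎

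For the commutators we introduce
$$\mathcal R_\kappa(f)=\sum_{\substack{|\alpha|+|\beta|\le N\\|\alpha|\le N-1}}\|\langle v\rangle^3\phi\,\partial^\alpha_\beta f\|,\qquad \mathcal L_\kappa(f)=\sum_{|\alpha|+|\beta|\le N-1}\|\langle v\rangle^3\phi\,\partial^\alpha_\beta f\| .$$
The first inequality of the next lemma is the main tool of the paper.

**Lemma 2.2.** *Uniformly for $0\le\kappa\le\kappa_*$,*
$$\mathcal R_\kappa^2\le\eta\mathcal Y_\kappa+C_\eta\|f\|^2,\tag{2.7}$$
$$\mathcal L_\kappa^2\le\eta\mathcal X_\kappa+C_\eta\|f\|^2 .\tag{2.8}$$
*If $p\ge0$ and $\frac{|\alpha|+|\beta|}N+\frac pl\le\theta\le1$, then*
$$\|\langle v\rangle^p\phi\,\partial^\alpha_\beta f\|\lesssim\mathcal X_\kappa^{\theta/2}\|\phi f\|^{1-\theta}.\tag{2.9}$$

*Proof.* Take a smooth partition of unity $\chi(v-y)$, $y\in\mathbb Z^3$, with $\chi$ compactly supported. Let $W=\langle v\rangle^p\phi$ with $p\in\mathbb R$. Near the support of $\chi(\cdot-y)$, the function $W/W(y)$ and its reciprocal are bounded with all their derivatives, uniformly in $y$ and $\kappa$. The localization principle for Sobolev spaces [22, §2.4.7] thus gives
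$$|Wh|_{H^r}^2\approx\sum_yW(y)^2|\chi(\cdot-y)h|_{H^r}^2\qquad(r\ge0).$$
For $r\in\{0,s\}$, the Leibniz rule and interpolation of the lower-order terms also give
$$|Wh|_{H^{N+r}}\lesssim\sum_{|\beta|=N}|W\partial_\beta h|_{H^r}+|Wh|_2 .$$

Let $f_y(\xi,\zeta)$ be the Fourier transform of $\chi(v-y)f$ in $(x,v)$. Put
$$d\pi=\phi(y)^2|f_y|^2\,d\xi\,d\zeta,\qquad S_r=\langle\xi\rangle^N+\langle\zeta\rangle^{N+r}+\langle y\rangle^l,$$
where integration against $\pi$ includes the sum over $y$. By the preceding estimates and (2.1),
$$\int S_0^2\,d\pi\lesssim\mathcal X_\kappa,\qquad \int\langle y\rangle^{-3}S_s^2\,d\pi\lesssim\mathcal Y_\kappa,$$
$$\|\langle v\rangle^p\phi\,\partial^\alpha_\beta f\|^2\lesssim\int\langle y\rangle^{2p}\langle\xi\rangle^{2|\alpha|}\langle\zeta\rangle^{2|\beta|}\,d\pi .$$
Under the hypothesis of (2.9), the last integrand is at most $S_0^{2\theta}$. Hölder's inequality proves (2.9).

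For the indices occurring in $\mathcal R_\kappa$, we have $\langle y\rangle^3\langle\xi\rangle^{|\alpha|}\langle\zeta\rangle^{|\beta|}\le\langle y\rangle^{-3/2}S_s^{\theta}$, where
$$\theta=\frac{|\alpha|}N+\frac{|\beta|}{N+s}+\frac9{2l}\le1-\frac s{N(N+s)}+\frac9{2l}<1 .$$
Consequently $S_s^{2\theta}\le\eta S_s^2+C_\eta\mathbf 1_{\{S_s\le C_\eta\}}$. On the last set $\phi(y)$ is bounded, which proves (2.7). The same argument with $S_0$ and $\theta=1-\frac1N+\frac3l<1$ proves (2.8). ∎

In particular,
$$\mathcal L_\kappa\le\mathcal R_\kappa\lesssim\mathcal Y_\kappa^{1/2},\qquad\mathcal L_\kappa\lesssim\mathcal X_\kappa^{1/2}.\tag{2.10}$$

### 2.2. Estimates on the Force and Collision Terms

**Lemma 2.3.** *Suppose $\|(E,B)\|_N\le A$. For every pair in $\mathscr F$ and $0\le\kappa\le\kappa_*$,*
$$2|(\partial\mathcal Tf,w^2\partial f)|\le\|E\|_{L^\infty}\big(\|\langle v\rangle^{1/2}w\partial f\|^2+C\|w\partial f\|^2\big)+\eta\mathcal Y_\kappa+C_{A,\eta}\|f\|^2 .$$

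*Proof.* In $(\mathcal T\partial f,w^2\partial f)$, the transport and magnetic terms vanish, because $w$ is radial and independent of $x$. Since $|\nabla w|\lesssim w$, the electric terms give the first term on the right.

The commutator $[\partial,\mathcal T]$ vanishes when $\partial=\mathrm{id}$. In the other cases $w=\phi$, and we claim that
$$\|\langle v\rangle^{3/2}\phi\,[\partial,\mathcal T]f\|\le C_A\mathcal R_\kappa .\tag{2.11}$$

For $\partial=\partial^\alpha$, the commutator is bounded by a sum of terms
$$|\partial^{\alpha_1}(H,E,B)|\,\langle v\rangle\big(|\nabla_v\partial^{\alpha-\alpha_1}f|+|\partial^{\alpha-\alpha_1}f|\big),\qquad 0\ne\alpha_1\le\alpha .$$
We put $\partial^{\alpha_1}H$ in $L^\infty_x$, and do the same with $\partial^{\alpha_1}(E,B)$ when $|\alpha_1|\le N-2$. When $|\alpha_1|\ge N-1$, we put $\partial^{\alpha_1}(E,B)$ in $L^2_x$ and use $H^2_x\subset L^\infty_x$ on the other factor. This costs at most four derivatives of $f$ in total.

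For $\partial=\partial_\beta$, the commutator is bounded by
$$C_A\big(|\nabla_x\nabla_v^{N-1}f|+|\nabla_v^Nf|+|\nabla_v^{N-1}f|\big).$$
This proves (2.11). By (2.1), the commutator contributes at most $C_A\mathcal R_\kappa\mathcal Y_\kappa^{1/2}$. Now apply (2.7). ∎

For the low-order estimates we use the norm
$$\mathcal N=\|(E,B)\|_3+\sum_{|\alpha|+|\beta|\le3}\|\langle v\rangle^3\partial^\alpha_\beta f\| .$$
Since $\frac3N+\frac3l\le\frac16$, estimate (2.9) and Sobolev interpolation give
$$\|U\|\lesssim\mathcal N\lesssim\|U\|^{5/6}\big(\mathcal X_0+\|(E,B)\|_N^2\big)^{1/12}.\tag{2.12}$$

**Lemma 2.4.** *For every pair in $\mathscr F$ and $0\le\kappa\le\kappa_*$,*
$$\|w\partial\Gamma(h,h)\|_{D'}\lesssim\mathcal L_\kappa(h)\big(\mathcal X_\kappa(h)+\mathcal Y_\kappa(h)\big)^{1/2}.\tag{2.13}$$
*The right side is at most $C\mathcal X_\kappa(h)^{1/2}\mathcal Y_\kappa(h)^{1/2}$. The source in (1.3) satisfies*
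$$\big\||g|_{D'}\big\|_{L^1_x\cap L^2_x}\lesssim\mathcal N^2 .\tag{2.14}$$

*Proof.* Apply the Leibniz rule in $x$ and (2.4). In each product, one factor has the weight $\phi$ and at most $N/2$ derivatives. By (2.1) and Sobolev's inequality, its $L^\infty_x$ norm is at most $C\mathcal L_\kappa$, because $N/2+3\le N-1$.

The other factor either corresponds to a pair in $\mathscr F$, or equals $|\phi\partial_{\beta'}h|_+$ with $|\beta'|<N$. Its $L^2_x$ norm is accordingly bounded by $C(\mathcal X_\kappa+\mathcal Y_\kappa)^{1/2}$ or by $C\mathcal R_\kappa$. With (2.10), this proves the first two assertions.

Finally, (2.1) and (2.4) give $|g|_{D'}\lesssim z(x)^2$, where $z=|E|+|B|+|\langle v\rangle^3f|_{H^1_v}$. Since $\|z\|_{L^2\cap L^\infty}\lesssim\mathcal N$, (2.14) follows. ∎

## 3. The a Priori Estimates

We treat both domains together, under the hypotheses of the respective theorem. Let $U$ be a solution on $[0,T]$ with the regularity provided by Proposition 4.2 below. Put $\vartheta=\frac1{100}$, $\kappa_1=\min\{\kappa_0/2,\kappa_*\}$ and
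$$\kappa(t)=(1+t)^{-\vartheta}\Big(\kappa_1-\int_0^t(1+\tau)^\vartheta\|E(\tau)\|_{L^\infty}d\tau\Big).\tag{3.1}$$
Define $M=M(T)$ by
$$
\begin{aligned}
M^2={}&\sup_{t\le T}\Big\{\mathcal X_0+\|(E,B)\|_N^2+(1+t)^{-1}\mathcal X_{\kappa(t)}+(1+t)^{3/2}\|U\|^2\Big\}\\
&+\int_0^T\big(\mathcal Y_0+(1+t)^{7/5}\mathcal D\big)dt .
\end{aligned}
$$
We make the a priori assumption
$$M\le\delta_0,\tag{3.2}$$
where $\delta_0\le1$ is small and independent of $T$.

### 3.1. Macroscopic Estimate

For $k\in\{0,N\}$, we write $X\preceq_kY$ if
$$X\le\frac{d}{dt}I(U)+Y$$
for a fixed quadratic form $I$ with $|I(U)|\lesssim\|f\|_{H^k_xL^2_v}^2+\|(E,B)\|_k^2$. Such relations can be added and multiplied by positive constants. Set
$$\mathfrak m_k^2=\sum_{|\alpha|\le k}\|\partial^\alpha\mathbf P^\perp f\|_D^2,\qquad \mathfrak r_0=\mathfrak m_0+\mathcal N^2,\qquad \mathfrak r_N=\mathfrak m_N+M\mathcal Y_0^{1/2}.$$

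**Lemma 3.1.** *For $k\in\{0,N\}$,*
$$\|\nabla(\rho,b,c)\|_{k-1}^2\preceq_kC\mathfrak r_k^2 .\tag{3.3}$$
*Moreover,*
$$\|\mathbf Pf\|_{H^N_xL^2_v}^2\preceq_NC\big(\mathfrak r_N^2+\|f\|^2\big).\tag{3.4}$$

*Proof.* Let $O$ denote any function with $\|O\|_{k-1}\lesssim\mathfrak r_k$. If $\psi$ is a polynomial times $\sqrt\mu$, the moments against $\psi$ of
$$v\cdot\nabla_x\mathbf P^\perp f,\qquad (v\times H)\cdot\nabla_v\mathbf P^\perp f,\qquad Lf,\qquad g$$
are all of type $O$. For the first three, move the velocity operator onto $\psi$ and use $H\in W^{N,\infty}$ and $|L\psi|_{D'}\le C$. For $g$, use (2.14) when $k=0$. When $k=N$, use Lemma 2.4 and the algebra property of $H^{N-1}_x$.

The magnetic operator annihilates radial functions of $v$. Hence $q_0(v\times H)\cdot\nabla_v\mathbf Pf$ is a multiple of $q_1$, and it disappears when the two components of (1.3) are added. Define
$$\Theta=\tfrac12\big\langle f_++f_-,(v\otimes v-\tfrac13|v|^2I)\sqrt\mu\big\rangle,\qquad \Psi=\tfrac1{20}\big\langle f_++f_-,(|v|^2-5)v\sqrt\mu\big\rangle .$$
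Both are moments of $\mathbf P^\perp f$. The moment equations are
$$
\begin{gathered}
\partial_t\rho+\operatorname{div}b=0,\qquad \partial_tb+\nabla(\rho+2c)=O,\qquad \partial_tc+\tfrac13\operatorname{div}b=O,\\
\partial_t\Theta+\nabla b+\nabla b^{T}-\tfrac23(\operatorname{div}b)I=O,\qquad \partial_t\Psi+\nabla c=O .
\end{gathered}\tag{3.5}
$$
The difference of the two components gives
$$\partial_tn+\operatorname{div}j=0,\qquad \partial_tj=2E'+O,\qquad E'=E+b\times H-\tfrac12\nabla n .\tag{3.6}$$

Pair the last two equations of (3.5) with $\nabla b$ and $\nabla c$ in $H^{k-1}$. The terms without time derivatives produce
$$\|\nabla b\|_{k-1}^2+\tfrac13\|\operatorname{div}b\|_{k-1}^2+\|\nabla c\|_{k-1}^2 .$$
Up to total derivatives, the other terms on the left are $(\operatorname{div}\Theta,\partial_tb)_{k-1}$ and $(\operatorname{div}\Psi,\partial_tc)_{k-1}$. The first line of (3.5) therefore yields
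$$\|\nabla(b,c)\|_{k-1}^2\preceq_k\eta\|\nabla(\rho,b,c)\|_{k-1}^2+C_\eta\mathfrak r_k^2 .$$
Pairing the equation for $b$ with $\nabla\rho$ gives, in the same way,
$$\|\nabla\rho\|_{k-1}^2\preceq_kC\|\nabla(b,c)\|_{k-1}^2+C\mathfrak r_k^2 .$$
These two relations imply (3.3).

For $k=N$, pair the equation for $j$ with $\nabla n$. Gauss's law gives $(E,\nabla n)_{N-1}=-\|n\|_{N-1}^2$. Using also $\partial_tn=-\operatorname{div}j$, we obtain
$$\|\nabla n\|_{N-1}^2+\|n\|_{N-1}^2\preceq_NC\mathfrak r_N^2+C\|b\|_{N-1}^2 .$$
Together with (3.3), this proves (3.4). ∎

**Lemma 3.2.** *There holds $\mathcal D\preceq_0C\mathfrak r_0^2$.*

*Proof. Step 1: the field $E'$ and the two curls.* Put $\mathfrak b^2=\mathfrak r_0^2+\|\nabla(\rho,b,c)\|_{-1}^2$. By (3.5), $\|\partial_tb\|_{-1}\lesssim\mathfrak b$. Multiplication by $H$ is bounded on $H^{-1}$, so
$$\partial_tE'=\operatorname{curl}B+r,\qquad r=-j+\partial_tb\times H+\tfrac12\nabla\operatorname{div}j,\qquad \|r\|_{-2}\lesssim\mathfrak b .$$
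This equation, (3.6) and Maxwell's equations give
$$
\begin{aligned}
2\|E'\|_{-1}^2&=\tfrac d{dt}(j,E')_{-1}-(j,\operatorname{curl}B+r)_{-1}+(O,E')_{-1},\\
\|\operatorname{curl}B\|_{-2}^2&=\tfrac d{dt}(E',\operatorname{curl}B)_{-2}+(E',\operatorname{curl}\operatorname{curl}E)_{-2}-(r,\operatorname{curl}B)_{-2},\\
\|\operatorname{curl}E\|_{-2}^2&=-\tfrac d{dt}(B,\operatorname{curl}E)_{-2}+(\operatorname{curl}B,\operatorname{curl}B-j)_{-2}.
\end{aligned}
$$
The three quadratic forms under $\frac d{dt}$ are bounded by $C\|U\|^2$. Moreover,
$$|(j,X)_{-1}|\le\|j\|\|X\|_{-2},\qquad |(E',\operatorname{curl}X)_{-2}|\le\|E'\|_{-1}\|X\|_{-2}.$$
The last two identities therefore imply
$$\|\operatorname{curl}(E,B)\|_{-2}^2\preceq_0C\|E'\|_{-1}^2+C\mathfrak b^2 .$$
The first implies $\|E'\|_{-1}^2\preceq_0\eta\|\operatorname{curl}B\|_{-2}^2+C_\eta\mathfrak b^2$. With (3.3), we conclude that
$$\mathfrak d^2:=\mathfrak b^2+\|E'\|_{-1}^2+\|\operatorname{curl}(E,B)\|_{-2}^2\preceq_0C\mathfrak r_0^2 .$$

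It remains to prove $\mathcal D\lesssim\mathfrak d^2$ at each time. With $\mathcal A=I-\frac12\nabla\operatorname{div}$, Gauss's law gives
$$\mathcal AE=E'-b\times H,\qquad (1-\tfrac12\Delta)n=\operatorname{div}(E'-b\times H).\tag{3.7}$$

*Step 2: the whole space.* Let $H_1=H-H_\infty$, so that $H_1\in L^3\cap L^\infty$. Split $b=b_{\rm lo}+b_{\rm hi}$ at $|\xi|=1$. Then
$$\|b\times H_1\|\le\|H_1\|_{L^3}\|b_{\rm lo}\|_{L^6}+\|H_1\|_{L^\infty}\|b_{\rm hi}\|\lesssim\|\nabla b\|_{-1}.$$
Also $\|\operatorname{div}(b\times H_\infty)\|_{-2}\lesssim\|\nabla b\|_{-1}$. Hence (3.7) gives $\|n\|\lesssim\mathfrak d$. The divergence and curl of both fields are now controlled in $H^{-2}$, so $\mathcal D\lesssim\mathfrak d^2$.

*Step 3: the torus.* We first check that the quantities in (1.5) are conserved. For the masses, the mean of $B$ and the energy, this is the usual computation, since $H$ does no work. For the momentum, (1.1) gives
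$$\frac d{dt}\iint v(F_++F_-)=\int\big(nE+j\times(H+B)\big),$$
$$\frac d{dt}\int E\times B=-\int(nE+j\times B),\qquad \frac d{dt}\int E\times H=\int(\operatorname{curl}B-j)\times H .$$
The component of their sum along $e\in\mathcal S_H$ is
$$\int\operatorname{curl}B\cdot(H\times e)=\int B\cdot(e\cdot\nabla)H=0 .$$
Thus (1.5) holds at all times.

Let $\bar b$ be the mean of $b$. Since $\|U\|^2\lesssim\mathfrak r_0$, Poincaré's inequality and (1.5) give
$$\|\rho\|+\|c\|+\|b-\bar b\|+\|B\|_{-1}\lesssim\mathfrak d .$$
Take the curl of $E'$ and use $\operatorname{curl}(\bar b\times H)=-(\bar b\cdot\nabla)H$. This yields $\|(\bar b\cdot\nabla)H\|_{-2}\lesssim\mathfrak d$.

Let $e$ be the orthogonal projection of $\bar b$ onto $\mathcal S_H$. The linear map $a\mapsto(a\cdot\nabla)H$ is injective on the finite-dimensional space $\mathcal S_H^\perp$, so $|\bar b-e|\lesssim\mathfrak d$. By (3.7),
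$$\mathcal AE=Z+\tilde r,\qquad Z=H\times e,\qquad \|\tilde r\|_{-1}\lesssim\mathfrak d .$$
The symbol of $\mathcal A^{-1}$ is symmetric and lies between $0$ and $I$. Therefore
$$(E,Z)\ge(\tilde r,\mathcal A^{-1}Z)\ge-C\mathfrak d|e| .$$
The last condition in (1.5) reads
$$2(2\pi)^3|e|^2+(E,Z)=-e\cdot\int E\times B .$$
Hence $|e|\lesssim\mathfrak d$, and so $\|b\|\lesssim\mathfrak d$. Now (3.7) gives $\|E\|_{-1}+\|n\|\lesssim\mathfrak d$, which completes the proof. ∎

### 3.2. Energy Estimate Without Weight

**Lemma 3.3.** *There is a functional $\mathcal E\approx\|U\|^2$ such that*
$$\frac d{dt}\mathcal E+\lambda\mathcal D\le C\mathcal N^4 .\tag{3.8}$$

*Proof.* The magnetic operator is skew-symmetric. Thus (1.3) and Maxwell's equations give
$$\frac12\frac d{dt}\|U\|^2+(Lf,f)=(g,f).$$
By (2.14), $|(g,\mathbf P^\perp f)|\lesssim\mathcal N^2\mathcal D^{1/2}$. Integration by parts in $v$ gives
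$$(g,\mathbf Pf)=\int\big(b\cdot(nE+j\times B)+2c\,j\cdot E\big)dx .$$
Each term contains $n$ or $j$, so this is also bounded by $C\mathcal N^2\mathcal D^{1/2}$. Apply (2.2), add a small multiple of Lemma 3.2, and use Young's inequality. ∎

### 3.3. Weighted Energy Estimate

The first estimate is stated for a linear equation, so that it also applies to the construction of solutions. It does not use (3.2).

**Lemma 3.4.** *Let $\|(E,B)\|_N\le A$, and let $\kappa(t)$ be any $C^1$ function with values in $[0,\kappa_*]$. If*
$$\partial_tf+\mathcal Tf+Lf=E\cdot v\sqrt\mu\,q_1+\Gamma(h,h),\tag{3.9}$$
*then*
$$
\begin{aligned}
\frac d{dt}\mathcal X_\kappa+\lambda\mathcal Y_\kappa\le{}&\big(2\kappa'+\|E\|_{L^\infty}\big)\mathcal Z_\kappa+C\|E\|_{L^\infty}\mathcal X_\kappa+C_A\big(\mathcal X_0+\|E\|_N^2\big)\\
&+C\mathcal L_\kappa(h)^2\big(\mathcal X_\kappa(h)+\mathcal Y_\kappa(h)\big).
\end{aligned}\tag{3.10}
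$$
*Functionals without an argument are evaluated at $f$, and only $C_A$ depends on $A$.*

*Proof.* Apply $\partial$ to (3.9), pair with $2w^2\partial f$, and sum over $\mathscr F$. The time derivative of the weight produces $2\kappa'\mathcal Z_\kappa$. By (2.3) and (2.1), the terms containing $L$ are at least
$$\lambda\mathcal Y_\kappa-C\mathcal R_\kappa^2-C\mathcal X_0 .$$
The linear source contributes at most $C\|E\|_N\mathcal Y_\kappa^{1/2}$. Lemmas 2.3 and 2.4 bound the remaining terms. Conclude by (2.7) and Young's inequality. ∎

For $\kappa=0$, the remainder $\mathcal X_0+\|E\|_N^2$ can be replaced by one without derivatives.

**Lemma 3.5.** *There is a functional $\mathcal E_N\approx\mathcal X_0+\|(E,B)\|_N^2$ such that*
$$\frac d{dt}\mathcal E_N+\lambda\mathcal Y_0\le C\|U\|^2+C\|E\|_{L^\infty}\mathcal Z_0 .\tag{3.11}$$

*Proof.* Repeat the preceding computation with $\kappa=0$ and $h=f$. Let $\mathcal Y'$ be the part of $\mathcal Y_0$ coming from the pairs $(\langle v\rangle^l,\mathrm{id})$ and $(1,\partial_\beta)$. For these pairs, the error in (2.3) is at most $C\mathcal R_0^2$. The linear source contributes at most $C\|E\|\mathcal Y_0^{1/2}$, since no spatial derivative falls on it.

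For the pairs $(1,\partial^\alpha)$, use (2.2) and the identity
$$2(\partial^\alpha E\cdot v\sqrt\mu\,q_1,\partial^\alpha f)=-\frac d{dt}\|\partial^\alpha(E,B)\|^2 .$$
Lemmas 2.2–2.4 then give
$$
\begin{aligned}
&\frac d{dt}\Big(\mathcal X_0+\sum_{|\alpha|\le N}\|\partial^\alpha(E,B)\|^2\Big)+\lambda(\mathcal Y'+\mathfrak m_N^2)\\
&\qquad\le(\eta+CM)\mathcal Y_0+C_\eta\|U\|^2+C\|E\|_{L^\infty}\mathcal Z_0 .
\end{aligned}
$$
Add a fixed small multiple of (3.4). The resulting dissipation controls $\mathcal Y_0$, with a constant independent of $\eta$. Choosing $\eta$ and $\delta_0$ small proves (3.11). ∎

### 3.4. Low-Frequency Estimate

**Lemma 3.6.** *If $\Omega=\mathbb R^3$, then*
$$\sup_{t\le T}\|\hat U(t)\|_{L^\infty_\xi}^2\lesssim\epsilon^2+\int_0^T\mathcal N^2dt+\Big(\int_0^T(\mathcal N^2+\mathcal D^{1/2})\,dt\Big)^2,\tag{3.12}$$
*where $|\hat U|^2=|\hat f|_2^2+|\hat E|^2+|\hat B|^2$.*

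*Proof.* Keep $H_\infty$ on the left side of (1.3), and put $G=g-q_0(v\times H_1)\cdot\nabla_vf$. For almost every $\xi$,
$$\frac12\frac d{dt}|\hat U|^2+\lambda|\mathbf P^\perp\hat f|_D^2\le|\hat G|_{D'}|\mathbf P^\perp\hat f|_D+|\mathbf P\hat G|_2|\hat U| .$$
By (2.14) and $H_1\in L^2$, we have $|\hat G|_{D'}\lesssim\mathcal N^2+\|H_1\|\mathcal N\lesssim\mathcal N$.

The only nonzero moment of $-q_0(v\times H_1)\cdot\nabla_vf$ against $\ker L$ is the momentum $j\times H_1$. Hence
$$|\mathbf P\hat G|_2\lesssim\mathcal N^2+\|H_1\|\|j\| .$$
It follows that
$$\frac d{dt}|\hat U|^2\lesssim\mathcal N^2+(\mathcal N^2+\mathcal D^{1/2})|\hat U| .$$
Integration in time proves (3.12). ∎

### 3.5. Uniform Energy Estimates

Define
$$\epsilon_1=\epsilon+M^2,\qquad K^2=\epsilon^2+M^3+\epsilon_1^{1/6}M^{11/6}.$$

**Proposition 3.7.** *Under (3.2),*
$$\tfrac12\kappa_1(1+t)^{-\vartheta}\le\kappa(t)\le\kappa_1(1+t)^{-\vartheta},\qquad \kappa'\le-\|E\|_{L^\infty},\tag{3.13}$$
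$$\sup_{t\le T}\mathcal L_{\kappa(t)}^2+\int_0^T\mathcal L_{\kappa(t)}^2dt\lesssim M^2,\tag{3.14}$$
$$\sup_{t\le T}\Big\{\mathcal X_0+\|(E,B)\|_N^2+(1+t)^{-1}\mathcal X_{\kappa(t)}\Big\}+\int_0^T\mathcal Y_0\,dt\lesssim K^2 .\tag{3.15}$$
*On $\mathbb R^3$, moreover, $\|\hat U(t)\|_{L^\infty_\xi}\lesssim K$.*

*Proof. Step 1: the electric field.* The function $(m\langle\xi\rangle^6)^{-1}$ is integrable, and $m\langle\xi\rangle^{42}\le\langle\xi\rangle^{2N}$. Thus
$$\|E\|_{L^\infty}^2\lesssim\int m\langle\xi\rangle^6|\hat E|^2d\xi\lesssim\mathcal D^{6/7}M^{2/7}.$$
Hölder's inequality gives
$$
\begin{aligned}
\int_0^T(1+t)^{2\vartheta}\|E\|_{L^\infty}dt
&\lesssim M^{1/7}\Big(\int_0^T(1+t)^{7/5}\mathcal D\,dt\Big)^{3/7}\Big(\int_0^\infty(1+t)^{-203/200}dt\Big)^{4/7}\\
&\lesssim M .
\end{aligned}\tag{3.16}
$$
For small $\delta_0$, this and (3.1) prove (3.13).

*Step 2: comparison of the weights.* Distinguishing $\langle v\rangle\le(1+t)^\vartheta$ from its complement, we find
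$$\phi\le C+(1+t)^{-2}\langle v\rangle^{200}\phi .$$
Since $203/l\le1/N$, estimate (2.9) gives
$$\mathcal L_{\kappa}\lesssim\mathcal L_0+(1+t)^{-2}\mathcal X_\kappa^{1/2}\le\mathcal L_0+M(1+t)^{-3/2}.$$
With (2.10), this proves (3.14).

If $\langle v\rangle\ge(1+t)^{2\vartheta}$, then $\phi^2\ge e^{\kappa_1\langle v\rangle^{1/2}}\gtrsim\langle v\rangle^{51}\ge(1+t)\langle v\rangle$. Therefore
$$\mathcal Z_0\le(1+t)^{2\vartheta}\mathcal X_0+C(1+t)^{-1}\mathcal X_\kappa\lesssim M^2(1+t)^{2\vartheta}.\tag{3.17}$$

*Step 3: sublinear bounds.* By (2.12), $\mathcal N^4\lesssim M^4(1+t)^{-5/2}$. Integrating (3.8) yields
$$\sup_{t\le T}\|U\|^2+\int_0^T\mathcal D\,dt\lesssim\epsilon_1^2 .$$
Using (2.12) again,
$$\mathcal N^2\lesssim M^{1/3}\|U\|^{1/6}\|U\|^{3/2}\lesssim\epsilon_1^{1/6}M^{11/6}(1+t)^{-9/8}.$$
Hence $\int_0^T\mathcal N^2dt\lesssim K^2$. Similarly, by Cauchy–Schwarz and Hölder,
$$
\begin{aligned}
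\Big(\int_0^T\mathcal D^{1/2}dt\Big)^2&\lesssim\int_0^T(1+t)^{77/60}\mathcal D\,dt\\
&\le\Big(\int_0^T\mathcal D\,dt\Big)^{1/12}\Big(\int_0^T(1+t)^{7/5}\mathcal D\,dt\Big)^{11/12}\lesssim K^2 .
\end{aligned}
$$
Since $K\lesssim1$, Lemma 3.6 gives the bound on $\hat U$.

*Step 4: the high norms.* Integrate (3.11). The first term on the right contributes $CK^2$ by Step 3. The second contributes $CM^3$ by (3.16) and (3.17). This proves (3.15), apart from the term $\mathcal X_{\kappa(t)}$.

For that term, use (3.10) with $h=f$. By (3.13), the coefficient of $\mathcal Z_\kappa$ is nonpositive. By (3.14), $C\mathcal L_\kappa^2\mathcal Y_\kappa$ is absorbed on the left. Thus
$$\frac d{dt}\mathcal X_\kappa\le CK^2+C\big(\|E\|_{L^\infty}+\mathcal L_\kappa^2\big)\mathcal X_\kappa .$$
Also $\mathcal X_{\kappa_1}(f_0)\lesssim\epsilon^2$, because $\kappa_1\le\kappa_0/2$. Gronwall's inequality, (3.14) and (3.16) give $\mathcal X_\kappa\lesssim K^2(1+t)$. ∎

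## 4. Global Existence

### 4.1. Time Decay Estimate

Put $\nu=\frac32$ on $\mathbb R^3$ and $\nu=N$ on $\mathbb T^3$.

**Lemma 4.1.** *Under (3.2), with $\delta_0$ sufficiently small,*
$$M\le C\epsilon,\qquad \|U(t)\|^2\le C\epsilon^2(1+t)^{-\nu}\quad(0\le t\le T).\tag{4.1}$$

*Proof.* We claim that, for every $R>0$,
$$\|U\|^2\lesssim R\,\mathcal D+K^2R^{-\nu}.\tag{4.2}$$
For $R\le1$ this follows from (3.15). Let $R\ge1$. Splitting at $\langle v\rangle^3=R$ gives
$$\|\mathbf P^\perp f\|^2\lesssim R\,\mathcal D+R^{-2l/3}K^2 .$$
For $(\mathbf Pf,E,B)$, the frequencies $|\xi|^2>R$ contribute at most $CR^{-N}K^2$. On $\mathbb R^3$, the frequencies $|\xi|^2<R^{-1}$ contribute at most $CR^{-3/2}K^2$, by the bound on $\hat U$. At all remaining frequencies $m(\xi)\ge1/(4R)$. This proves (4.2).

By (2.12), $\mathcal N^4\lesssim M^2(1+t)^{-1}\mathcal E$. Take $R=c_0(1+t)$ in (4.2), with $c_0$ small. Then (3.8) becomes
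$$\frac d{dt}\mathcal E+\frac{\nu+1}{1+t}\,\mathcal E+\frac\lambda2\mathcal D\le CK^2(1+t)^{-\nu-1}.$$
Multiply by $(1+t)^{\nu+1}$, and separately by $(1+t)^{7/5}$, and integrate. Since $\frac75<\nu$, we obtain
$$\sup_{t\le T}(1+t)^\nu\|U\|^2+\int_0^T(1+t)^{7/5}\mathcal D\,dt\lesssim K^2 .$$
Together with (3.15) and Young's inequality, this gives
$$M^2\le C\big(\epsilon^2+M^3+\epsilon_1^{1/6}M^{11/6}\big)\le\tfrac12M^2+C(\epsilon^2+M^3).$$
For small $\delta_0$ we conclude that $M\lesssim\epsilon$. Then $K\lesssim\epsilon$, and (4.1) follows. ∎

### 4.2. Proof of Global Existence

The norm $\mathcal X_{\kappa(t)}$ may grow in time. We therefore need a local theory that requires smallness of $\mathcal L_\kappa$ only.

**Proposition 4.2.** *There is $\delta_1>0$ with the following property. Let $0<\bar\kappa\le\kappa_*$, $0<r\le1$, $A\geq 1$, and suppose*
$$\mathcal X_{\bar\kappa}(f_0)+\|(E_0,B_0)\|_N^2\le A^2,\qquad \mathcal L_{\bar\kappa}(f_0)\le\delta_1 .$$
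*Put $\tilde\kappa(t)=\bar\kappa-(\|E_0\|_{L^\infty}+r)t$. Then (1.2) has a solution on $[0,T]$, where $T>0$ depends only on $A$ and on lower bounds for $\bar\kappa$ and $r$. It satisfies*
$$(E,B)\in C([0,T];H^N),\qquad \mathcal Y_{\tilde\kappa}+\mathcal Z_{\tilde\kappa}\in L^1(0,T),$$
*and $\omega e^{\tilde\kappa\langle v\rangle}\partial f\in C([0,T];L^2)$ for every pair in $\mathscr F$.*

*Proof.* Take $T$ small enough that $\tilde\kappa\ge\bar\kappa/2$. All weights in this proof have exponent $\tilde\kappa$.

Start from $U^0=(0,E_0,B_0)$. Given $U^i$, let $f^{i+1}$ solve (3.9) with fields $(E^i,B^i)$, with $h=f^i$, and with datum $f_0$. Let $(E^{i+1},B^{i+1})$ solve the two Maxwell evolution equations with the current of $f^i$ and data $(E_0,B_0)$.

To solve (3.9), add to its left side the term
$$\varsigma\big(\langle v\rangle^6-\nabla_{x,v}\cdot\langle v\rangle^4\nabla_{x,v}\big)f,\qquad \varsigma>0 .$$
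The resulting parabolic problem is solved by Lions' theorem in the weighted spaces, and difference quotients give the required derivatives. In the proof of Lemma 3.4, the new commutators are bounded by half of the new dissipation plus $C\varsigma(\mathcal X_{\tilde\kappa}+\mathcal R_{\tilde\kappa}^2)$. The estimates are thus uniform in $\varsigma$, and we let $\varsigma\to0$.

We prove by induction that, on $[0,T]$,
$$\sup_t\mathcal X_{\tilde\kappa}(f^i)+\lambda\int_0^T\mathcal Y_{\tilde\kappa}(f^i)\,dt\le4A^2,\qquad \|(E^i,B^i)\|_N\le2A,$$
$$\|E^i\|_{L^\infty}\le\|E_0\|_{L^\infty}+r,\qquad \mathcal L_{\tilde\kappa}(f^i)\le2\delta_1 .$$
Under these hypotheses, (3.10) gives, for $f^{i+1}$,
$$\mathcal X_{\tilde\kappa}(t)+\int_0^t(\lambda\mathcal Y_{\tilde\kappa}+r\mathcal Z_{\tilde\kappa})\,d\tau\le A^2+C\delta_1^2A^2+C_AT\big(1+\sup_t\mathcal X_{\tilde\kappa}\big).$$
This proves the first bound when $\delta_1$, and then $T$, are small. The two field bounds follow from the Maxwell energy estimate and $\|\partial_tE^{i+1}\|_{L^\infty}\lesssim A$.

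The equation, (2.4) and (2.10) give $\|\partial_tf^{i+1}\|_{D'}+\|f^{i+1}-f_0\|_D\le C_A$. Hence $\|f^{i+1}-f_0\|^2\le C_At$. Applying (2.8) to $f^{i+1}-f_0$ proves the last bound for small $T$.

Now let $\Delta U^i=U^{i+1}-U^i$, and set
$$d_i=\sup_t\big(\|\phi\,\Delta f^i\|^2+\|(\Delta E^i,\Delta B^i)\|^2\big)+\int_0^T\|\phi\,\Delta f^i\|_D^2\,dt .$$
The equation for $\Delta f^{i+1}$ has the left side of (3.9). By (2.4), its source $G$ satisfies
$$\|\phi G\|_{D'}\le C\delta_1\big(\|\phi\,\Delta f^i\|+\|\phi\,\Delta f^i\|_D\big)+C_A\|(\Delta E^i,\Delta B^i)\| .$$
The weighted $L^2$ estimate and the Maxwell estimate give $d_{i+1}\le(C\delta_1^2+C_AT)d_i\le\frac12d_i$.

The iterates therefore converge to a solution with the same bounds. The divergence constraints propagate because $\partial_tn+\operatorname{div}j=0$.

Finally, each $w\partial f$ lies in $L^2_{t,x}D$ and solves a transport equation with locally Lipschitz coefficients. Its source lies in $L^2_{t,x}D'$, apart from multiplication terms controlled by $\mathcal Z_{\tilde\kappa}$. A radial cutoff in $v$ and Friedrichs' mollification lemma then give continuity in $L^2$. They also justify the energy identities used above and in Section 3. ∎

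**Proof of Theorems 1.1 and 1.2.**

*Existence and decay.* We apply Proposition 4.2 at a time $t_0$, initially $t_0=0$, with
$$\bar\kappa=\kappa(t_0),\qquad r=\frac{\vartheta\kappa(t_0)}{2(1+t_0)} .$$
By (3.1), $\kappa'=-\|E\|_{L^\infty}-\vartheta\kappa/(1+t)$. Since $\|\partial_tE\|_{L^\infty}$ is bounded, we have $\kappa(t)\le\tilde\kappa(t-t_0)$ for a short time after $t_0$. This time depends only on $A$ and on lower bounds for $\bar\kappa$ and $r$. In particular, $M(T)$ is continuous in $T$, and $M(0)\lesssim\epsilon$.

Let $T^*$ be the supremum of the times up to which such a solution exists and satisfies (3.2). For small $\epsilon_0$, Lemma 4.1 gives $M(T)\le C\epsilon\le\delta_0/2$ for all $T<T^*$.

Suppose $T^*<\infty$. On $[0,T^*)$, the norm $\mathcal X_{\kappa(t)}$ is bounded, $\kappa(t)$ is bounded below by (3.13), and $\mathcal L_{\kappa(t)}\le C\epsilon\le\delta_1$ by (3.14). The solution can therefore be continued from any $t_0<T^*$ for a time independent of $t_0$. By the continuity of $M$, this contradicts the definition of $T^*$. Hence $T^*=\infty$. The decay rates follow from (4.1), and (1.4) follows from (2.9).

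*Uniqueness.* Any solution is continuous in $L^2$. By (2.8), it is also continuous in the norm $\mathcal L_\kappa$, for sufficiently small $\kappa>0$. Suppose another solution agrees with ours at time $t_0$. Then both satisfy $\mathcal L_\kappa\le2\delta_1$ for a short time. The difference estimate of Proposition 4.2, with an exponent decreasing fast enough, shows that they agree on a short interval after $t_0$. Hence they agree for all time.

*Positivity.* Suppose $F_\pm(0)\ge0$. Let $\tilde f=f+\sqrt\mu\,q_2$, so that $(\partial_t+\mathcal T)\tilde f=\Gamma(\tilde f,\tilde f)$. Put $u=\min(\tilde f,0)$ and $p=\max(\tilde f,0)$, componentwise. By bilinearity,
$$\Gamma(\tilde f,\tilde f)=\Gamma(p,p)-Lu+\Gamma(f,u)+\Gamma(u,f-u).$$
Pair the equation with $\phi^2u$, where $\phi=e^{\kappa(t)\langle v\rangle}$.

The term $\langle\Gamma(p,p),\phi^2u\rangle$ is nonpositive. In the Boltzmann case, the loss term vanishes because $p_\pm u_\pm=0$, and the gain term has the sign of $u$. In the Landau case, the integrand of (2.5) vanishes almost everywhere.

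Next, $f_\pm-u_\pm=\max(f_\pm,-\sqrt\mu)$. Hence
$$|u|+|f-u|\lesssim|f|,\qquad |\nabla_v(f-u)|\lesssim|\nabla_vf|+|v||f| .$$
Thus $|\phi f|_+$ and $|\phi(f-u)|_+$ are bounded in $L^\infty_x$ by $C\mathcal L_\kappa\lesssim\epsilon$. Using (2.3), (2.4) and (3.13), we obtain
$$\frac d{dt}\|\phi u\|^2+(\lambda-C\epsilon)\|\phi u\|_D^2\le C\|\phi u\|^2 .$$
Since $u(0)=0$, it follows that $u\equiv0$. This completes the proof of both theorems. ∎

## References

[1] R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential, *J. Funct. Anal.* 262 (2012).

[2] C. Cao, D. Deng, X. Li, The Vlasov–Poisson–Boltzmann/Landau system with polynomial perturbation near Maxwellian, *SIAM J. Math. Anal.* 56 (2024); arXiv:2111.05569.

[3] C. Cao, D. Deng, X. Li, The Vlasov–Maxwell–Boltzmann/Landau system with polynomial perturbation near Maxwellian, arXiv:2312.15510.

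[4] C. Cheverry, S. Ibrahim, D. Preissl, Uniform lifetime for classical solutions to the hot, magnetized, relativistic Vlasov Maxwell system, arXiv:2103.07773.

[5] R. Duan, Global smooth dynamics of a fully ionized plasma with long-range collisions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 31 (2014).

[6] R. Duan, Y. Lei, T. Yang, H. Zhao, The Vlasov–Maxwell–Boltzmann system near Maxwellians in the whole space with very soft potentials, *Comm. Math. Phys.* 351 (2017).

[7] R. Duan, S. Liu, T. Yang, H. Zhao, Stability of the nonrelativistic Vlasov–Maxwell–Boltzmann system for angular non-cutoff potentials, *Kinet. Relat. Models* 6 (2013).

[8] R. Duan, R. M. Strain, Optimal large-time behavior of the Vlasov–Maxwell–Boltzmann system in the whole space, *Comm. Pure Appl. Math.* 64 (2011).

[9] R. Duan, T. Yang, H. Zhao, Global solutions to the Vlasov–Poisson–Landau system, arXiv:1112.3261.

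[10] Y. Fan, Y. Lei, S. Liu, H. Zhao, The non-cutoff Vlasov–Maxwell–Boltzmann system with weak angular singularity, *Sci. China Math.* 61 (2018).

[11] Y. Guo, The Landau equation in a periodic box, *Comm. Math. Phys.* 231 (2002).

[12] Y. Guo, The Vlasov–Maxwell–Boltzmann system near Maxwellians, *Invent. Math.* 153 (2003).

[13] Y. Guo, The Vlasov–Poisson–Landau system in a periodic box, *J. Amer. Math. Soc.* 25 (2012).

[14] Y. Guo, Y. Wang, Decay of dissipative equations and negative Sobolev spaces, *Comm. Partial Differential Equations* 37 (2012).

[15] Z. Karaki, Trend to the equilibrium for the Fokker–Planck system with a strong external magnetic field, arXiv:1901.03499.

[16] Y. Lei, H. Zhao, Negative Sobolev spaces and the two-species Vlasov–Maxwell–Landau system in the whole space, *J. Funct. Anal.* 267 (2014).

[17] Y. Lei, H. Zhao, The Vlasov–Maxwell–Boltzmann system near Maxwellians with strong background magnetic field, *Kinet. Relat. Models* 13 (2020).

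[18] S. Liu, Y. Xu, F. Zhou, Global dynamics and the diffusive limit of the one-species non-cutoff Vlasov–Maxwell–Boltzmann system, arXiv:2611.19239.

[19] M. E. Schonbek, $L^2$ decay for weak solutions of the Navier–Stokes equations, *Arch. Ration. Mech. Anal.* 88 (1985).

[20] R. M. Strain, The Vlasov–Maxwell–Boltzmann system in the whole space, *Comm. Math. Phys.* 268 (2006).

[21] R. M. Strain, Y. Guo, Exponential decay for soft potentials near Maxwellian, *Arch. Ration. Mech. Anal.* 187 (2008).

[22] H. Triebel, *Theory of Function Spaces II*, Birkhäuser, 1992.

[23] Y. Xu, F. Zhou, W. Gong, W. Wu, Diffusive limit of the Vlasov–Maxwell–Boltzmann system without angular cutoff, *SIAM J. Math. Anal.* (2026); arXiv:2405.10342. Lemma numbers refer to the arXiv version.
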